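\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\AdS}{\mathbb{ADS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Curvature and ideal boundary of spacelike surfaces]{Curvature and Ideal Boundary of Complete Spacelike Surfaces in Anti-de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a curve in $\partial_\infty\AdS^3$ bounds a complete spacelike surface whose curvature satisfies $\liminf K>-1$ at infinity if and only if it is a lightlike polygon. If $\inf K>-1$, the polygon is a quadrilateral. The surface need only be $C^2$, and no bound is imposed on its second fundamental form or on the derivatives of $K$. We also prove that a smooth complete spacelike surface with $-1+\epsilon\le K\le0$ has total curvature at least $-2\pi$. In particular, no complete metric whose curvature takes values in a compact subset of $(-1,0)$ can be isometrically immersed in $\AdS^3$.
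\end{abstract}

\maketitle

\section{Introduction}

The Weyl problem for complete surfaces asks which metrics are induced on surfaces spanning a given curve at infinity. In anti-de Sitter space $\AdS^3$, the curvature $K$ and the shape operator $B$ of a spacelike surface satisfy $K=-1-\det B$. The problem therefore has a convex side, $K<-1$, and a saddle side, $K>-1$.

Much is known on the convex side. Surfaces of constant curvature were constructed by Barbot, B\'eguin and Zeghib \cite{BBZ} in globally hyperbolic manifolds, and by Bonsante and Seppi \cite{BS18} without a group action. Building on \cite{BBZ} and \cite{BDMS}, Mesbah showed that the metric and the curve can be prescribed independently.

\begin{theorem}[Mesbah \cite{Mesbah}]\label{mesbah}
Let $\Lambda\subset\partial_\infty\AdS^3$ be a quasi-circle, and let $h$ be a complete conformal metric on the disc. Suppose that $K_h$ takes values in a compact subset of $(-\infty,-1)$ and that its derivatives of every order are bounded for the hyperbolic metric. Then $h$ is induced on an embedded spacelike surface with ideal boundary $\Lambda$.
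\end{theorem}

On the saddle side the equations are hyperbolic, and one expects obstructions. The Euclidean model is Efimov's extension of Hilbert's theorem.

\begin{theorem}[Efimov \cite{Efimov}]
No complete $C^2$ surface in $\R^3$ has curvature bounded above by a negative constant.
\end{theorem}

Versions for ends were obtained in \cite{GMT} and \cite{Mendonca}. Schlenker \cite{Sch01} proved non-existence theorems of this kind in other space forms, including $\AdS^3$, assuming a bound on the gradient of the curvature. In \cite{Sch99} he points out that it is unclear whether such gradient bounds are needed.

In $\AdS^3$, however, complete surfaces with $K\ge-1+\epsilon$ do exist. The simplest is the flat Barbot surface, whose ideal boundary is a quadrilateral with lightlike sides, called a \emph{Barbot crown}. More generally, we have the following.

\begin{theorem}[Tamburelli \cite{Tam}; see also \cite{Moriani}]\label{tamburelli}
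Every lightlike polygon in $\partial_\infty\AdS^3$ bounds a complete maximal surface whose curvature tends to $0$ at infinity.
\end{theorem}

Conversely, Moriani \cite{Moriani} showed that a complete, asymptotically flat maximal surface has polygonal boundary. These results depend on the maximal surface equation. Our main theorem shows that a curvature inequality alone forces the boundary to be a polygon.

\begin{theorem}\label{main}
Let $S$ be a complete spacelike surface of class $C^2$ in $\AdS^3$, and let $\epsilon>0$.
\begin{enumerate}[\rm(1)]
\item If $K\ge-1+\epsilon$ outside a compact set, then $\partial_\infty S$ is a lightlike polygon.
\item If $K\ge-1+\epsilon$ everywhere, then $\partial_\infty S$ is a Barbot crown.
\end{enumerate}
\end{theorem}

Here $K$ may change sign and need not be bounded above. By Theorem \ref{tamburelli}, every lightlike polygon occurs in (1). A totally geodesic plane shows that $\epsilon$ cannot be $0$. We also obtain a converse to Theorem \ref{mesbah}.

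\begin{corollary}
Every complete spacelike $C^2$ surface spanning a quasi-circle, or the graph of any homeomorphism of the circle, satisfies $\liminf K\le-1$ at infinity.
\end{corollary}

Our second theorem constrains the metric, whatever the boundary.

\begin{theorem}\label{second}
Let $S$ be a smooth complete spacelike surface in $\AdS^3$ with $-1+\epsilon\le K\le0$ for some $\epsilon>0$. Then
$$\int_S|K|\,dA\le2\pi .$$
Consequently, a complete metric whose curvature takes values in a compact subset of $(-1,0)$ has no $C^2$ isometric immersion in $\AdS^3$.
\end{theorem}

The last statement removes the gradient hypothesis from the anti-de Sitter case of \cite{Sch01}. It contrasts with the situation in $\HH^3$, where such metrics on the disc, if they have bounded derivatives, span every Jordan curve \cite{Mesbah}.

The first half of our argument follows the scheme of Efimov, as explained by Klotz Milnor \cite{KM}: one excludes concave boundary points of a Gauss image and deduces that it is convex. Our concave collars are a variant of the concave maps of \cite{Sch99}. The paths of Section \ref{collars} replace Efimov's chains of asymptotic curves, and the eigenvalue observation used to construct them is familiar from planar injectivity theorems such as that of \cite{FGR}. The Lorentzian setting brings two further problems. The tangent planes can become lightlike at infinity, where this scheme gives no estimate. Moreover, convexity of the Gauss image is no longer a contradiction, and the shape of $\partial_\infty S$ has to be extracted from it.

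In higher dimensions, the analogues of the Barbot surface are products of two hyperbolic spaces. This suggests the following.

\begin{question}
Does a complete spacelike hypersurface in $\AdS^{n+1}$ with $\operatorname{Ric}\ge-(n-1)+\epsilon$ always have the same ideal boundary as one of the standard products $\HH^p\times\HH^{n-p}$?
\end{question}

\section{Outline of the paper}

Section \ref{prelim} contains the background on $\AdS^3$ and a convexity criterion for incomplete surfaces. Section \ref{collars} gives the local estimate at a concave boundary point that is used in both theorems.

In Section \ref{ads} we prove that the Euclidean Gauss image of $S$ in an affine chart has convex boundary. It follows that the dual surface of $S$ is locally achronal near its boundary. Since $\det B<0$, the surface and its dual run around the ideal boundary in opposite directions. On the other hand, corresponding ideal points lie on a common light ray. These two facts are compatible only if $\partial_\infty S$ lies on finitely many light rays, which gives Theorem \ref{main}. Theorem \ref{second} follows by applying the local estimate to the third fundamental form.

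\section{Preliminaries}\label{prelim}

\subsection{Spacelike surfaces}

Let $\R^{2,2}=\mathbb C\times\mathbb C$, with the bilinear form $\la\cdot,\cdot\ra$ associated to $|x|^2-|y|^2$, and put $\pr(x,y)=x$. We set
$$\HH^{2,1}=\{X:\la X,X\ra=-1\},\qquad\AdS^3=\HH^{2,1}/\{\pm1\}.$$
A null ray is spanned by a vector $(e^{i\vartheta},e^{iT})$. The coordinates $a_\pm=(\vartheta\pm T)/2\in\R/\pi\mathbb Z$ identify $\partial_\infty\AdS^3$ with a product of two circles. The level sets of $a_+$ and $a_-$ are the totally isotropic planes of $\R^{2,2}$, which we call \emph{left} and \emph{right planes}. The null vectors orthogonal to a null vector $\xi$ form the union of the left and right planes through $\xi$.

Surfaces are connected and have no boundary. The following facts are standard; see \cite{Mess} and \cite[Section 4]{BS20}.

\begin{proposition}
A complete spacelike immersion of a surface $S$ in $\AdS^3$ lifts to an embedding $X:S\to\HH^{2,1}$. The map $\pr\circ X$ is a diffeomorphism onto $\mathbb C$, and $\la X(p),X(q)\ra\le-1$ for all $p,q\in S$. The closure $\overline S$ of $X(S)$ in the sphere of rays is a closed disc. Its boundary $\Lambda=\partial_\infty S$ is the graph of a $1$-Lipschitz function $T:\R/2\pi\mathbb Z\to\R$.
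\end{proposition}

Let $N$ be a unit normal field, so that $\la N,N\ra=-1$ and $dN=dX\circ B$. We have
\begin{equation}\label{strict}
\la X(p),\xi\ra<0\qquad(p\in S,\ \xi\in\Lambda).
\end{equation}
Indeed, the weak inequality holds by continuity. Equality would make $p$ a critical point of $\la X,\xi\ra$, and the null vector $\xi$ would lie in the negative definite plane spanned by $X(p)$ and $N(p)$.

If $T$ is piecewise affine with slopes $\pm1$, it has an even number of sides. Two sides would give antipodal vertices, which \eqref{strict} excludes. A \emph{lightlike polygon} is such a graph with at least four sides, and a \emph{Barbot crown} is one with exactly four.

For a $C^2$ immersion, $K$ means $-1-\det B$. Approximation in the strong $C^2$ topology preserves completeness, the ideal boundary, and uniform bounds on $K$ up to an arbitrarily small error. Hence Theorem \ref{main} and the last statement of Theorem \ref{second} reduce to the smooth case. From now on all surfaces are smooth.

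\begin{lemma}\label{order}
Let $\xi_1,\xi_2,\xi_3$ be null rays with distinct coordinates $a_+$. Suppose that $\la\xi_i,\xi_j\ra\le0$ and $\la\xi_i,o\ra\le0$ for all $i,j$ and some $o\in\HH^{2,1}$. Then the angles $\vartheta(\xi_i)$ are distinct and have the same cyclic order as the $a_+(\xi_i)$.
\end{lemma}

\begin{proof}
The inequality $\la\xi_i,\xi_j\ra\le0$ says that the circular distance from $T_i$ to $T_j$ is at most that from $\vartheta_i$ to $\vartheta_j$. Thus the $\vartheta_i$ are distinct. By continuity, both cyclic orders are invariant under $SO_0(2,2)$, so we may assume that $o=(0,1)$. We can then take $|T_i|\le\pi/2$. If $\vartheta_1<\vartheta_2<\vartheta_3<\vartheta_1+2\pi$, it follows that $a_+(\xi_1)\le a_+(\xi_2)\le a_+(\xi_3)\le a_+(\xi_1)+\pi$.
\end{proof}

\subsection{Geodesic lines in Hadamard manifolds}

\begin{lemma}\label{lines}
Let $M$ be a Hadamard manifold with sectional curvature at least $-1$.
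\begin{enumerate}[\rm(1)]
\item Let a point $z$ and a path $Z(\tau)$ lie in a ball of radius $3$. Let $w$ be a unit vector field along $Z$, and $\lambda_\tau$ the geodesic line tangent to $w(\tau)$. Then the variation of $d(z,\lambda_\tau)$ is at most $C\int(|\dot Z^\perp|+|\nabla_\tau w|)\,d\tau$, where $\dot Z^\perp$ is the component orthogonal to $w$ and $C$ is universal.
\item If two geodesic lines meet at $z'$ at an angle $\alpha\in(0,\pi/2]$ and both pass within distance $b$ of $z$, then $d(z,z')\le b/\sin(\alpha/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal variation of $\lambda_\tau$ is the Jacobi field with initial data $(\dot Z^\perp,\nabla_\tau w)$. The point of $\lambda_\tau$ nearest to $z$ is within distance $6$ of $Z(\tau)$, so Rauch's theorem gives (1). Statement (2) is elementary in Euclidean space, and follows in general because $\exp_{z'}^{-1}$ is $1$-Lipschitz.
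\end{proof}

\subsection{Incomplete surfaces without concave points}

Let $(S,g^*)$ be a Riemannian surface, not necessarily complete, whose curvature satisfies $0\le K^*\le\kappa$ outside a compact set $\mathcal K$.

\begin{definition}
Let $Q=([-b,b]\times[0,b])\setminus\{0\}$, with coordinates $(s,t)$. A \emph{concave collar} is a local diffeomorphism $F:Q\to S\setminus\mathcal K$ such that:
\begin{enumerate}[\rm(1)]
\item $F^*g^*=dt^2+G^2ds^2$, where $G$ and $G_t$ lie between two positive constants;
\item $F(y)$ leaves every compact set as $y$ tends to the \emph{tip} $0$.
\end{enumerate}
\end{definition}

Let $\delta(p)\in(0,\infty]$ be the distance from $p$ to the boundary of the metric completion, and let $S_m=\{\delta\ge m\}$.

\begin{proposition}\label{convex}
Suppose that $(S,g^*)$ has no concave collar. Then, for all sufficiently small $m>0$, the set $S_m$ contains every geodesic segment whose endpoints it contains. Any two points of $S$ are joined by a minimizing geodesic.
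\end{proposition}

\begin{proof}
We may assume that $\delta$ is finite. Fix $m_0$ much smaller than $1$, $\kappa^{-1/2}$ and $\inf_{\mathcal K}\delta$, and let $m\le m_0$. Suppose that a unit speed geodesic $\gamma$ has its endpoints in $S_m$, while $\delta(\gamma(s_1))<m$. For small $\epsilon>0$, the function $\delta(\gamma(s))-\epsilon(s-s_1)^2$ has an interior minimum. After shifting the parameter,
$$\delta(\gamma(s))\ge d+ks+\epsilon s^2,\qquad d=\delta(\gamma(0))<m,\quad|k|<1 .$$

By the proof of the Hopf--Rinow theorem, there is an inextendible unit speed geodesic $\beta:[0,d)\to S$ starting at $\gamma(0)$. For small $\tau>0$ we have $\delta\le\operatorname{dist}(\cdot,\beta(\tau))+d-\tau$, with equality at $\gamma(0)$. Hence $g^*(\dot\gamma(0),\dot\beta(0))=-k$, and $\beta$ is transverse to $\gamma$.

Let $\Gamma$ be the unit speed curve through $\gamma(0)$, orthogonal to $\beta$, that bends towards $\dot\beta(0)$ with geodesic curvature $\epsilon$. Let $f$ be the signed distance to $\Gamma$, increasing along $\beta$. Then
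$$f(\gamma(s))\ge-ks-\tfrac12\epsilon s^2+o(s^2),$$
so $f+\delta>d$ at $\gamma(s)$ for small $s\ne0$. Each normal geodesic of $\Gamma$ near $\beta$, other than $\beta$, passes through such a point at time $f(\gamma(s))$. It is therefore defined on the whole of $[0,d]$.

Let $F(s,t)$ be the point at time $d-t$ on the normal geodesic from $\Gamma(s)$. These geodesics avoid $\mathcal K$. We have $G(s,t)=j_s(d-t)$, where
$$j_s''+K^*j_s=0,\qquad j_s(0)=1,\qquad j_s'(0)=-\epsilon .$$
Since $d$ is small, $1/2\le j_s\le1$ and $\epsilon\le-j_s'\le\epsilon+\kappa d$. Also $\delta(F(s,t))=O(|s|+t)$. Thus $F$ is a concave collar, a contradiction.

Each component of $S_m$ is therefore a complete, locally compact length space whose shortest paths are geodesics of $S$. Given $p,q$, choose $m_1\le m_0$ with $p,q\in S_{m_1}$. Any path from $p$ to $q$ lies in some $S_m$, and can be replaced by a geodesic that is no longer. That geodesic lies in $S_{m_1}$. Hence a shortest path in $S_{m_1}$ minimizes length in $S$.
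\end{proof}

The next argument is that of Cohn-Vossen \cite{CV}.

\begin{corollary}\label{total}
If, in addition, $S$ is homeomorphic to a plane and $0\le K^*\le\kappa$ everywhere, then $\int_SK^*dA^*\le2\pi$.
\end{corollary}

\begin{proof}
Let $D$ be a closed disc bounded by a geodesic polygon, and choose a small $m<\min_D\delta$. Let $S'$ be the component of $S_m$ containing $D$, with its length metric. Consider loops $\gamma$ in $S'\setminus\operatorname{int}D$ that wind nontrivially around $D$, together with a marked point $x\in\gamma$. For $0<\epsilon<1$, the functional
$$\operatorname{length}(\gamma)+\epsilon\operatorname{dist}(x,D)$$
attains its minimum.

A minimizer is simple. Otherwise, split it at a double point and keep a loop that winds around $D$, moving the mark to the double point if necessary; this decreases the functional. By Proposition \ref{convex}, the minimizer is a geodesic polygon. Its corners other than $x$ are vertices of $D$ and have interior angles at most $\pi$. The interior angle at $x$ is at most $\pi+2\epsilon$, since otherwise we could cut this corner and move the mark to the midpoint of the chord. Gauss--Bonnet gives $\int_DK^*dA^*\le2\pi+2\epsilon$. Now let $\epsilon\to0$ and let $D$ exhaust $S$.
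\end{proof}

\section{Concave collars}\label{collars}

We work on a concave collar $Q$, with its metric $g^*$ and connection $\nabla^*$.

\begin{proposition}\label{key}
Let $A$ be a smooth field of invertible endomorphisms of $TQ$ with uniformly bounded eigenvalues, and put $g=g^*(A\cdot,A\cdot)$. Suppose that we are given:
\begin{itemize}
\item a smooth function $\rho_\infty$ with $|d\rho_\infty|_g\le1$ that tends to $+\infty$ at the tip;
\item for each $x\in Q$, a continuous function $\rho_x\ge0$, smooth where it is positive, such that $\rho_x(x)=0$, $\rho_x>4$ near the tip, and $|d\rho_x|_g\le2$ on $\{0<\rho_x\le4\}$.
\end{itemize}
Then there is a constant $C$ with the following property. For every $L\ge1$ there are $r\in(0,1/L)$, a point $x$, arcs $c',c''$ and paths $\gamma_1,\gamma_2$ in $\{\rho_x\le3\}$, such that:
\begin{enumerate}[\rm(a)]
\item The arcs $c',c''$ have $g$-length at most $Cr^2$. The function $\rho_x$ is constant on each, and $\rho_x(c'')-\rho_x(c')\ge Lr$.
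\item The path $\gamma_i$ runs from a point $q_i\in c''$ to $c'$, and carries a $g^*$-unit vector field $e_i$ with
$$\int_{\gamma_i}\big(|g^*(\dot\gamma_i,e_i)|+|g^*(A\dot\gamma_i,e_i)|+|\nabla^*_{\dot\gamma_i}e_i|\big)\le Cr^2 .$$
\item The angle between $e_2(q_2)$ and the parallel transport of $e_1(q_1)$ lies in $[r/C,Cr]$. This holds both for transport along $c''$ and for transport along some path of $g^*$-length at most $Cr$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants below depend only on the bounds for $G$, $G_t$, $K^*$ and the eigenvalues of $A$. Since $\det A$ is bounded, the $g$-area form is at most $C\,ds\,dt$.

An \emph{arch} over a point $y=(s_0,t_0)$ is a smooth simple arc in $\{t\ge t_0\}$ that meets $\{t=t_0\}$ exactly at its endpoints, one on each side of $y$. We denote by $D(c)$ the closed region between an arch $c$ and this line.

We use the following observation. Let $D\ni y$ be a compact subset of the half-plane $\{t\ge t_0\}$. Suppose that a function $\rho$ satisfies $\rho(y)>m$, and $\rho<m$ on the frontier of $D$ in the half-plane. If $m$ is a regular value of $\rho$ and of its restriction to the line, then $D\cap\{\rho=m\}$ contains an arch over $y$. Indeed, it is a compact $1$-manifold with an odd number of endpoints to the left of $y$.

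\smallskip
\emph{Step 1: localization.} The observation also applies to $\rho_\infty$ at the tip. Since $Q$ has finite $g$-area, the coarea formula gives arches over the tip of $g$-length at most $1$, in arbitrarily small neighborhoods of it. Choose such an arch $c$ and a point $x\in c$, and put $\rho=\rho_x$. Then $\rho\le2$ on $c$.

For $t_0\ge0$, let $D_{t_0}$ be the complement in $\{t\ge t_0\}$ of the unbounded component of $\{t\ge t_0\}\setminus c$. If $y\in D_{t_0}$, then $y\in D_{t(y)}$. Consider the points $y$ satisfying
$$t(y)>0,\qquad y\in D_{t(y)},\qquad\rho(y)\ge3 .$$
Points just above the tip are among them. A limit $y^*=(s^*,t^*)$ of a sequence maximizing $t$ satisfies the same conditions. Indeed, $y^*\notin c$, and if $y^*$ could be joined to infinity in $\{t\ge t^*\}\setminus c$, then every nearby point of no greater height could be joined to infinity in its own half-plane.

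We have $\rho\le3$ on $D_{t^*}$, since a point with $\rho>3$ could be moved upwards inside $D_{t^*}$. In particular $\rho(y^*)=3$. The frontier of $D_{t^*}$ lies in $c$. Hence there is an arch $c_0$ over $y^*$ at a level $m_0\in(2,5/2)$, and $D(c_0)\subset D_{t^*}$.

Translate the coordinates so that $y^*=0$, and put $Q_r=[-r,r]\times[0,r^2]$. By the choice of $c$, we may assume that $c_0\subset Q_{r_0}$, with $r_0$ as small as we wish. We require in particular that $(L+2)r_0\le1/8$.

\smallskip
\emph{Step 2: choice of scale.} Put $r_j=2^{-j}r_0$, and suppose that $c_j\subset Q_{r_j}$ is an arch at level $m_j$. The $g$-area of $D(c_j)$ is at most $Cr_j^3$. The coarea formula gives arches $c'\subset D(c_j)$ and $c''\subset D(c')$, of $g$-length at most $Cr_j^2$, at levels in
$$(m_j,\ m_j+r_j)\quad\text{and}\quad(m_j+(L+1)r_j,\ m_j+(L+2)r_j)$$
respectively. If $c''\subset Q_{r_j/2}$, put $c_{j+1}=c''$ and continue. All the levels stay below $11/4$. Since $\rho$ is continuous and $\rho(0)=3$, the process stops. We obtain $r$ and arches $c',c''$ satisfying (a), with
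$$c''\subset D(c')\subset Q_r,\qquad c''\not\subset Q_{r/2}.$$

\smallskip
\emph{Step 3: construction of the paths.} Along a unit speed geodesic making an angle $\psi$ with $\partial_t$,
$$\dot t=\cos\psi,\qquad G\dot s=\sin\psi,\qquad\dot\psi=-(G_t/G)\sin\psi .$$
Fix $k\in(0,1/2)$ such that $\ddot t\ge k$ and $|\dot s|\ge k$ whenever $\sin^2\psi\ge1/2$. Let $q\in c''$, and let $e$ be a unit vector at $q$ whose angle $\varphi$ with $\partial_t$ satisfies
\begin{equation}\label{admissible}
|\varphi|\le r,\qquad\varphi^2\le2k\,t(q).
\end{equation}

Let $\beta(\tau)$ be the geodesic with initial velocity $e$. Let $E(\tau,\ell)$ be its normal exponential map, on the rectangle
$$R=[0,4r^2]\times[-3r/k,3r/k].$$
Along $\beta$ we have $|\psi|\le|\varphi|$, so $t(\beta(\tau))\ge t(q)+\tau/2$. The orthogonal geodesics start with $|\dot t|\le|\varphi|$, and satisfy $\ddot t\ge k$ and $|\dot s|\ge k$ because $r$ is small. By \eqref{admissible}, $t(E(\tau,\ell))\ge\tau/2$. In particular, $E$ is defined on all of $R$. It maps the three sides of $R$ other than $\{\tau=0\}$ outside $Q_r$. Moreover,
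$$E^*g^*=d\ell^2+j^2d\tau^2,\qquad\tfrac12\le j\le1,\quad|j_\ell|\le Cr .$$

Pull $A$ back to $R$, and let $\mu$ bound its eigenvalues. At each point there is a vector $v$ with $d\tau(v)=1$ and $|d\tau(Av)|\le\mu$. This is clear if $d\tau$ and $d\tau\circ A$ are independent. If they are proportional, their ratio is an eigenvalue of $A$. A partition of unity now gives a smooth vector field with
$$d\tau(v)=1,\qquad|d\tau(Av)|\le\mu+1 .$$
Its integral curve from $(0,0)$ reaches one of the three sides in time at most $4r^2$. The image under $E$ starts in $D(c')$, stays in $\{t\ge0\}$ and leaves $Q_r$, so it meets $c'$. Stop it at the first such time. The resulting path lies in $D(c')$. It satisfies (b) with the unit field $e=\partial_\tau/j$, because
$$g^*(v,e)=j,\qquad g^*(Av,e)=j\,d\tau(Av),\qquad|\nabla^*_ve|=|j_\ell| .$$

\smallskip
\emph{Step 4: choice of two directions.} If $c''$ contains a point $q$ with $t(q)\ge r^2/4$, take $q_1=q_2=q$ and the angles $\varphi_1=0$, $\varphi_2=r\sqrt{k/2}$. Then \eqref{admissible} and (c) hold.

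Otherwise $c''$ contains a point with $|s|>r/2$, say with $s>r/2$. Let $q_1,q_2$ be its lowest points on the lines $s=0$ and $s=r/2$, and take $e_i(q_i)=\partial_t$. Join $q_1$ to $q_2$ by descending vertically to $t=0$, following this line, and ascending vertically. This path has $g^*$-length at most $Cr$. Parallel transport along it turns $\partial_t$ through the angle $\int_0^{r/2}G_t(s,0)\,ds$, which is comparable to $r$. Together with the subarc of $c''$ from $q_1$ to $q_2$, it forms a simple loop in $Q_r$. By Gauss--Bonnet, the two parallel transports differ by $O(r^3)$. This proves (c).
\end{proof}

\section{Anti-de Sitter space}\label{ads}

Until Subsection \ref{lastproof}, $S$ is a complete spacelike surface with $\det B\le-\epsilon$ outside a compact set $\mathcal K$. In case (2) of Theorem \ref{main} we take $\mathcal K=\emptyset$.

\subsection{The Gauss map in an affine chart}

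Fix $o\in X(S)$. By \eqref{strict}, the map
$$Y=X/\phi,\qquad\phi=-\la X,o\ra,$$
identifies $\overline S$ with a compact subset of the affine space $o+o^\perp$. We represent the points of $\Lambda$ by vectors in this space. The function $\Delta=-\la Y,Y\ra=\phi^{-2}$ is positive on $S$ and vanishes on $\Lambda$. Choose a Euclidean metric on $o+o^\perp$ for which $\Delta$ is $\frac18$-Lipschitz on $\overline S$, and put
$$g=|dY|^2/\Delta^2 .$$
Then $|d\log\Delta|_g\le1$, so $g$ is complete.

Let $n:S\to\mathbb S^2$ be the Euclidean Gauss map. Choosing its sign suitably, we can write $N=\chi\nu$, where $\chi>0$ and
$$\la\nu,y\ra=n\cdot(y-Y)\qquad(y\in o+o^\perp).$$
Thus $n$ records the ray of $\nu$ modulo $o$, and great circles correspond to hyperplanes containing $o$. Since $Y$ is bounded, $\nu$ is bounded and $|d\nu|\le C|dn|$ in any fixed norm.

The second fundamental form of $X$ is $\la dX,dN\ra=\phi\chi\,dY\cdot dn$. Its area form $|\det(X,N,dX,dX)|$ is a constant multiple of $\phi^3\chi^{-1}$ times the Euclidean area form. The Euclidean curvature $K_e$ therefore satisfies
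\begin{equation}\label{Ke}
K_e\,\Delta^2=c_o\,\la\nu,\nu\ra^2\det B
\end{equation}
for a constant $c_o>0$. In particular, $n$ is a local diffeomorphism outside $\mathcal K$. After enlarging $\mathcal K$ if it is nonempty, choose a Riemannian metric $g^*$ on $S$ that equals $|dn|^2$ outside $\mathcal K$.

Outside $\mathcal K$, define $A$ by
\begin{equation}\label{defA}
dY/\Delta=n\times(dn\circ A).
\end{equation}
Then $g=g^*(A\cdot,A\cdot)$. The symmetry of the Euclidean shape operator shows that $A$ is traceless, and $\det A=(K_e\Delta^2)^{-1}$. By \eqref{Ke}, the eigenvalues of $A$ are bounded wherever $\la\nu,\nu\ra$ is bounded away from $0$.

\begin{proposition}\label{noconcave}
The surface $(S,g^*)$ has no concave collar.
\end{proposition}

\begin{proof}
Suppose that it has one. Since $\nu$ is Lipschitz on the collar, it has a limit $\eta$ at the tip. This vector is independent of $o$, and $\la\eta,\eta\ra\le0$.

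\smallskip
\emph{The timelike case.} Suppose that $\la\eta,\eta\ra<0$. After shrinking the collar, $A$ has bounded eigenvalues. Put
$$\rho_\infty=-\log\Delta,\qquad\rho_x=|Y-Y(x)|/\Delta(x).$$
On $\{\rho_x\le4\}$ we have $|\Delta-\Delta(x)|\le\Delta(x)/2$, so Proposition \ref{key} applies. Take the objects that it gives for a large $L$, put $Z=Y/\Delta(x)$, and fix $p\in c'$.

Along $\gamma_i$, consider the Euclidean unit vector $w_i=dn(e_i)$. By \eqref{defA},
$$|\dot Z^\perp|\le2|g^*(A\dot\gamma_i,e_i)|,\qquad|\dot w_i|\le|\nabla^*_{\dot\gamma_i}e_i|+|g^*(\dot\gamma_i,e_i)| .$$
By (a), (b) and Lemma \ref{lines}(1), the line through $Z(q_i)$ with direction $w_i(q_i)$ passes within $Cr^2$ of $Z(p)$. This remains true if we translate the first line so that it passes through $Z(q_2)$.

Parallel transport along a spherical path of length $O(r)$ changes a unit vector by $O(r)$, and the component of this change tangent to the sphere at the endpoint is $O(r^2)$. By (c), the angle between our two lines is therefore comparable to $r$. Lemma \ref{lines}(2) gives
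$$Lr\le\rho_x(q_2)-\rho_x(p)\le|Z(q_2)-Z(p)|\le Cr,$$
with $C$ independent of $L$. This is a contradiction.

\smallskip
\emph{The null case.} Suppose that $\la\eta,\eta\ra=0$, and put $\sigma=-\la\eta,o\ra$. The map $n$ sends the $t$-lines of the collar to unit speed great circles, so it extends to a local diffeomorphism at the tip. The image of the bottom side is strictly curved away from the collar. Hence the image of the collar contains a closed half-disc with its center removed.

Let $V$ be a complement of the plane spanned by $\eta$ and $o$. Over a closed half-disc $H\subset V$ centered at $0$, the vector $\nu$ is a positive multiple of
$$\widetilde\nu(x)=\eta+x+u(x)o,\qquad u(0)=0,$$
where $u$ is smooth on $H\setminus\{0\}$. The relations $\la Y,\widetilde\nu\ra=\la Y,d\widetilde\nu\ra=0$ give
\begin{equation}\label{legendre}
du=\la Y,\cdot\,\ra|_V,\qquad\la Y,\eta\ra=u-du(x).
\end{equation}
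Thus $u$ is Lipschitz. Its Hessian $\la dY,d\widetilde\nu\ra$ is indefinite. Let $\Xi$ be the set of limits of $Y$ as $x\to0$ in $H$. It is a compact connected subset of $\Lambda\cap\eta^\perp$.

We claim that there is $\xi\in\Xi$, independent of $\eta$, such that the diameter of $H$ lies in the span of $\eta,\xi,o$.

Suppose first that $\Xi$ contains no multiple of $\eta$. This is automatic if $\sigma=0$. By connectedness, $\Xi$ lies in one isotropic plane $P$ through $\eta$. By \eqref{legendre}, the limits of $d\la\widetilde\nu,\widetilde\nu\ra$ at $0$ are the forms $2\la\eta-\sigma\xi,\cdot\,\ra$, with $\xi\in\Xi$. The vectors $\eta-\sigma\xi$ are nonzero and lie on the line $P\cap o^\perp$, so they are positive multiples of one vector $\zeta$. The function $\la\widetilde\nu,\widetilde\nu\ra$ vanishes at $0$ and is negative elsewhere. Integrating along radii gives $\la\zeta,x\ra\le0$ on $H$. Hence the diameter lies in $\zeta^\perp=P\oplus\R o$, as claimed.

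Suppose next that $\Xi$ contains a multiple of $\eta$. After rescaling, and reversing $N$ if necessary, we have $\eta\in\Lambda$ and $\sigma=1$. Take $V=\{\eta,o\}^\perp$, which is a Lorentzian plane. The inequality
$$\la\widetilde\nu,\widetilde\nu\ra=\la x,x\ra-2u-u^2<0$$
gives $u\ge-C|x|^2$. By \eqref{strict} and \eqref{legendre}, $du(x)>u$. Thus $u/|x|$ increases strictly along radii, and $u>0$ on $H\setminus\{0\}$.

Choose a nonzero linear form $l$ that is nonnegative on $H$ and so small that $l\le u$ on $\partial H$. Since $u-l$ has no interior minimum,
$$du(x)>u(x)\ge l(x)\qquad\text{on }H\setminus\{0\}.$$
Every $\xi\in\Xi$ has the form $\eta+f$, where $f\in V$ is null or zero, and the corresponding limit of $du$ is $\la f,\cdot\,\ra$. For small $b>0$, consider the limits $f$ arising within the sector $\{l\ge b|x|\}$. They form a connected set that avoids $0$, so they lie on one null half-line. Since the sectors are nested, this half-line does not depend on $b$. For any such $f$ we get $\la f,x\ra>0$ on the interior of $H$. The diameter therefore lies in $V\cap f^\perp=\R f$. This proves the claim, with $\xi=\eta+f$.

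Along the diameter, we can now represent the ray of $\nu$ by
$$\eta+t\xi+w(t)o,\qquad w(0)=0,$$
for small $t$ of both signs. Differentiation gives $w'=\la Y,\xi\ra$, which is negative by \eqref{strict}. Hence $w(t)$ and $t$ have opposite signs. On the other hand, this vector is timelike for $t\neq0$, so
$$w\,(2\sigma+2t+w)>0 .$$
If $\sigma\ne0$, the first factor changes sign at $0$ and the second does not, a contradiction. If $\sigma=0$, then $\Xi\subset P$, so $w'\to0$ and $w=o(t)$. The product is then negative, again a contradiction.
\end{proof}

\subsection{The dual surface at infinity}

By Propositions \ref{convex} and \ref{noconcave}, any two points of $(S,g^*)$ are joined by a minimizing geodesic. This is all that is needed for the proofs of the Bonnet--Myers and Bishop--Gromov theorems. Since $K^*=1$ outside $\mathcal K$, they show that $(S,g^*)$ is bounded and totally bounded. Its completion $\widehat S$ is therefore compact. Put $\partial\widehat S=\widehat S\setminus S$.

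A \emph{patch} is an open topological disc $U\subset S\setminus\mathcal K$ on which $n$ is injective and in which any two points are joined by a $g^*$-geodesic. The map $n$ preserves the distance between the endpoints of a minimizing geodesic that avoids $\mathcal K$, because such a geodesic has length at most $\pi$. If $\mathcal K=\emptyset$, then $S$ itself is a patch.

In general, $n$ preserves distances near each $z\in\partial\widehat S$. Hence a small open ball about $z$ meets $S$ in a patch whose image under $n$ is convex. In particular, $\widehat S$ is a compact surface with boundary $\partial\widehat S$. The maps $n$ and $\nu$ extend continuously to it, and $n$ is injective near each boundary point.

\begin{lemma}\label{achronal}
If $U$ is a patch, then $\la N(p),N(q)\ra\le-1$ for all $p,q\in U$, and $\pr\circ N$ is injective on $U$.
\end{lemma}

\begin{proof}
Along a geodesic from $p$ to $q$, the curve $N$ is spacelike and lies in a hyperplane $\R o\oplus W$, where $W\subset o^\perp$.

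If $W$ is positive semidefinite, write $N=to+w$. Then $t^2=1+\la w,w\ra$, so $t$ has constant sign, and the inequality follows from Cauchy--Schwarz.

Otherwise the hyperplane has signature $(1,2)$, and we can write $N=(\tan a,e^{iT}/\cos a)$ with $|a|<\pi/2$. Being spacelike means that $|dT|<|da|$. Thus $a$ is monotone, and $|T_p-T_q|\le|a_p-a_q|$. It follows that
$$\la N(p),N(q)\ra=\frac{\sin a_p\sin a_q-\cos(T_p-T_q)}{\cos a_p\cos a_q}\le-1 .$$

Finally, two distinct points of $\HH^{2,1}$ with the same projection have product greater than $-1$. Since $N$ is injective on $U$, so is $\pr\circ N$.
\end{proof}

For $\xi\in\Lambda$, let $\mathcal L(\xi)\subset\partial\widehat S$ be the set of limits in $\widehat S$ of sequences that converge to $\xi$ in $\overline S$. It is nonempty, compact and connected. Since $\la\nu,Y\ra=0$,
\begin{equation}\label{orth}
\nu(\mathcal L(\xi))\subset\xi^\perp .
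\end{equation}

\begin{lemma}\label{horns}
For all but countably many $\xi\in\Lambda$, the vector $\nu$ is null on $\mathcal L(\xi)$.
\end{lemma}

\begin{proof}
Let $z\in\partial\widehat S$ with $\nu(z)$ timelike. Choose a small ball about $z$ on which $\la\nu,\nu\ra$ is bounded away from $0$, and let $U$ be the corresponding patch. Since $\det A$ is bounded on $U$, its $g$-area is finite. Inside the ball, choose three consecutive closed arcs $I',I,I''$ of $\partial\widehat S$, with $z$ in the interior of $I$. We show that the set $\Xi$ of limits of $Y$ at points of $I$ is a single point. Countably many such arcs $I$ cover the timelike part of $\partial\widehat S$, so this proves the lemma.

The set $\Xi$ is connected. If it is not a point, some affine function $f$ maps it onto a nontrivial interval. Almost every $t$ in the interior of this interval is a regular value of $f\circ Y$ whose level set has finite $g$-length in $U$, by the coarea formula. Fix such a $t$. By connectedness, there are points $p_j\in U$ approaching $I$ with $f(Y(p_j))=t$.

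The level curve through $p_j$ must leave $U$. Otherwise it would be closed, because it has finite length and $g$ is complete. It would then enclose an extremum of $f\circ Y$ in $U$, which is impossible since $K_e<0$. Let $\lambda_j$ be an arc of this curve from $p_j$ to its first exit from $U$.

The $g$-lengths of the $\lambda_j$ are bounded, and $\Delta(p_j)\to0$. Thus $\Delta\to0$ uniformly on $\lambda_j$, and the Euclidean length of $Y(\lambda_j)$ tends to $0$. Along a subsequence, $Y(\lambda_j)$ converges to a point $\xi_t\in\Lambda$ with $f(\xi_t)=t$, and $\lambda_j$ converges to a connected subset of $\partial\widehat S$. This subset meets $I$ and reaches the boundary of the ball, so it contains $I'$ or $I''$. On that arc, $\la\nu,\xi_t\ra=0$.

Three distinct values of $t$ give the same arc. The corresponding null vectors are linearly independent, since they span distinct lines in the orthogonal complement of a timelike vector. Hence $\nu$ has constant direction on the arc. This contradicts the injectivity of $n$.
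\end{proof}

We say that $\xi\in\Lambda$ is of \emph{left type} if $\nu(\mathcal L(\xi))$ lies in the left plane through $\xi$. We define \emph{right type} in the same way.

\begin{lemma}\label{types}
All but countably many points of $\Lambda$ are of left or right type.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is null on $\mathcal L(\xi)$. By \eqref{orth}, it takes values in the union of the two isotropic planes through $\xi$. If $\xi$ is of neither type, then $\mathcal L(\xi)$ is not a point, and each of these planes contains the image of a nontrivial arc of $\partial\widehat S$. Distinct planes in the same family give disjoint arcs. There are therefore only countably many such planes, and countably many such $\xi$. Lemma \ref{horns} completes the proof.
\end{proof}

\begin{lemma}\label{three}
Let $U$ be a patch. There are no three points $\xi_1,\xi_2,\xi_3$ of left type, with distinct coordinates $a_+$, such that $U$ contains all points of $S$ sufficiently close to each $\xi_i$. The same holds for right type and $a_-$.
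\end{lemma}

\begin{proof}
Suppose that there are three such points. Choose an embedded tripod in $U$ whose legs converge to $\xi_1,\xi_2,\xi_3$. By Lemma \ref{achronal}, both $\pr\circ X$ and $\pr\circ N$ embed $U$ in $\mathbb C$.

Under $\pr\circ X$, the legs go to infinity in the directions $\vartheta(\xi_i)$. By Lemma \ref{order}, their cyclic order is that of the numbers $a_+(\xi_i)$.

Along the $i$th leg, every limit ray of $N$ is null and has coordinate $a_+(\xi_i)$. So the legs also go to infinity under $\pr\circ N$. By Lemma \ref{achronal}, these limit rays have nonpositive products with one another and with any point of $N(U)$. Lemma \ref{order} shows that the three sets of limit directions are disjoint, and that they too have the cyclic order of the $a_+(\xi_i)$.

The two embeddings thus induce the same cyclic order on the legs, and hence the same orientation on $U$. But $d(\pr\circ N)=d(\pr\circ X)\circ B$ and $\det B<0$, a contradiction. The statement for right type follows by the symmetry $T\mapsto-T$.
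\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $\partial\widehat S$ by finitely many open balls that meet $S$ in patches, and let $b$ be a Lebesgue number of this cover. Choose one point $\xi$ of left type for each value that $a_+$ takes on such points. The corresponding sets $\mathcal L(\xi)$ are pairwise disjoint.

Only finitely many disjoint connected subsets of the compact $1$-manifold $\partial\widehat S$ can have diameter at least $b$. Each remaining $\mathcal L(\xi)$ lies in one of the balls. The corresponding patch then contains all points of $S$ near $\xi$, so by Lemma \ref{three} each ball contains at most two of these sets. Thus the points of left type lie in finitely many left planes. Similarly, the points of right type lie in finitely many right planes.

By Lemma \ref{types}, the part of $\Lambda$ outside these planes is countable. It is also open in the circle $\Lambda$, so it is empty. Hence $\Lambda$ is a lightlike polygon, which proves (1).

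In case (2), $S$ itself is a patch. Lemma \ref{three} then shows that two left planes and two right planes suffice. Along one turn of $\Lambda$, each of $a_+$ and $a_-$ is nondecreasing and increases by $\pi$, so distinct sides lie in distinct planes. The polygon therefore has at most four sides, and it is a Barbot crown.
\end{proof}

\subsection{The total curvature}\label{lastproof}

\begin{proof}[Proof of Theorem \ref{second}]
Now let $g$ be the induced metric of $S$, let $\nabla$ be its connection, and let $J$ be its rotation by a right angle. The surface $(S,g)$ is Hadamard, with $-1\le K\le0$. Let $g^*=g(B\cdot,B\cdot)$ be the third fundamental form. The Codazzi equation gives
$$\nabla^*=B^{-1}\nabla B,\qquad K^*=K/\det B\in[0,1/\epsilon],\qquad K^*dA^*=|K|\,dA .$$
By Corollary \ref{total}, it suffices to exclude concave collars for $g^*$.

The operator $A=B^{-1}J$ satisfies $g=g^*(A\cdot,A\cdot)$. Its eigenvalues are $\pm|\det B|^{-1/2}$, and are therefore bounded. If there is a concave collar, apply Proposition \ref{key} with the pullbacks of
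$$\rho_\infty=\sqrt{1+d_g(x_0,\cdot)^2},\qquad\rho_x=d_g(x,\cdot),$$
where $x_0\in S$ is fixed. Choose $p\in c'$. Along $\gamma_i$, the field $w_i=Be_i$ has unit $g$-length, and
$$|\nabla_{\dot\gamma_i}w_i|_g=|\nabla^*_{\dot\gamma_i}e_i|_{g^*},\qquad|\dot\gamma_i^\perp|_g=|g(J\dot\gamma_i,w_i)|=|g^*(A\dot\gamma_i,e_i)| .$$
By (a), (b) and Lemma \ref{lines}(1), the $g$-geodesic tangent to $w_i(q_i)$ passes within $Cr^2$ of $p$. By the same lemma, this remains true when $w_1(q_1)$ is parallel transported to $q_2$ along $c''$.

Since $B$ is an isometry from $g^*$ to $g$ that intertwines the connections, (c) shows that the two geodesics through $q_2$ meet at an angle comparable to $r$. Lemma \ref{lines}(2) gives
$$Lr\le d_g(p,q_2)\le Cr,$$
which is false for large $L$. This proves that $\int_S|K|\,dA\le2\pi$.

A Hadamard surface has infinite area, so this bound excludes $\sup K<0$. The last statement of the theorem follows.
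\end{proof}

\end{document}
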